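\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ocap}{\operatorname{ocap}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[One-parameter Powers averaging]{A one-parameter Powers averaging property and the uniform Rokhlin property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an action of a countably infinite amenable group $G$ on a compact metrizable space $X$ has the uniform Rokhlin property if and only if $C(X)\rtimes_\lambda G$ admits Powers averaging, in the uniform trace seminorm, along one-parameter unitary groups in $C(X)$. Equivalently, for each $g\neq e$ separately, some real continuous function distinguishes $x$ from $gx$ off a set of small orbit capacity. It follows that the uniform Rokhlin property can be checked on cyclic subgroups, and that it holds for every faithful minimal action of a torsion-free amenable group whose ergodic measures are mixing. We also answer a question of Amrutam and Ursu in the negative, by showing that no generalized probability measure is uniquely stationary on an infinite extremally disconnected space.
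\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Averaging arguments in the style of Powers are a standard way to detect simplicity of C*-algebras built from groups. Here we show that an averaging property also detects one of the main regularity hypotheses on actions of amenable groups. We then use this to verify that hypothesis in several situations.

We start with some background. Haagerup \cite{Haa} and Kennedy \cite{Ken} proved that a group is C*-simple exactly when it has Powers' averaging property. Amrutam and Ursu \cite{AU} extended this to a countable group $G$ acting minimally on a compact Hausdorff space $X$. They consider the set $P(G,C(X))$ of \emph{generalized probability measures}. These are formal sums $\mu=\sum_i f_is_if_i$ with $s_i\in G$, $f_i\in C(X)_+$ and $\sum_if_i^2=1$, acting by
\[ \mu a=\sum_i f_i(s_i\cdot a)f_i. \]
They show that $C(X)\rtimes_\lambda G$ is simple if and only if every element in the kernel of the canonical expectation $\bE$ can be made arbitrarily small by such measures.

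Once simplicity is known, the next question is whether the crossed product is regular in the sense of the classification programme. For amenable $G$, Niu \cite{Niu} approached this through a topological form of the Ornstein--Weiss lemma, called the \emph{uniform Rokhlin property} (Definition~\ref{def:urp}). Together with a comparison property for open sets, it bounds the radius of comparison of the crossed product of a free minimal action by half the mean dimension. The property holds for free actions with the small boundary property \cite{KS}, and for free minimal actions of a large class of amenable groups \cite{Nar}. Freeness alone is not enough, as Shi's $\Z$-actions without the marker property show \cite{Shi}. Glasner and Liu \cite{GL} recently proved dynamical comparison for all actions of amenable groups on zero-dimensional spaces. To our knowledge, it remains open whether every free minimal action of an amenable group has the uniform Rokhlin property.

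We do not settle that problem. What we prove is a reduction of it to a statement about one group element and one real function, with no F\o lner sets or towers involved, together with some special cases.

Write $P_G(X)$ for the set of invariant probability measures on $X$. For a Borel set $Z\subseteq X$ and for $a\in C(X)\rtimes_\lambda G$, let
\[ \ocap(Z)=\sup_{\nu\in P_G(X)}\nu(Z),\qquad \norm{a}_{2,u}=\sup_{\nu\in P_G(X)}\nu(\bE(a^*a))^{1/2}. \]
For closed $Z$, the first quantity is the usual orbit capacity.

\begin{definition}\label{def:avg}
For $f\in C(X,\R)$, $T>0$ and $a\in C(X)\rtimes_\lambda G$, let
\[ M_{f,T}(a)=\frac1T\int_0^Te^{itf}ae^{-itf}\,dt. \]
We say that $C(X)\rtimes_\lambda G$ has the \emph{one-parameter Powers averaging property} if $\inf_{f,T}\norm{M_{f,T}(a)}_{2,u}=0$ whenever $\bE(a)=0$.
\end{definition}

If finitely many such flows may be composed, then the averaging is possible for every free action, even in operator norm. The content of the definition is that a single flow suffices. Our main result is the following.

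\begin{theorem}\label{thm:main}
Let $G$ be a countably infinite amenable group acting on a compact metrizable space $X$. The following are equivalent:
\begin{enumerate}
\item The action has the uniform Rokhlin property.
\item $C(X)\rtimes_\lambda G$ has the one-parameter Powers averaging property.
\item For every $g\ne e$ and $\varepsilon>0$, there is $f\in C(X,\R)$ with
\[ \ocap\{x: f(gx)=f(x)\}<\varepsilon. \]
\item For every $g\ne e$ and $\varepsilon>0$, there are $\phi_1,\dots,\phi_m\in C(X,[0,1])$ such that
\[ \sup_{\nu\in P_G(X)}\sum_{i=1}^m\nu\{0<\phi_i<1\}<\varepsilon \]
and
\[ \ocap\{x:\phi_i(sgx)=\phi_i(sx)\text{ for all } i \text{ and all } s\in G\}<\varepsilon. \]
\end{enumerate}
\end{theorem}

Neither minimality nor freeness is assumed, and the functions in (3) and (4) may depend on $g$. Condition (4) asks for a factor of small mean dimension, in a strong sense, on which $g$ rarely has fixed points.

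Our first application is that the property is local in the group. Recall that a homeomorphism $g$ of $X$ has the \emph{marker property} if for every $L$ there is an open set $U$ such that $U,gU,\dots,g^LU$ are pairwise disjoint and $\bigcup_{k\in\Z}g^kU=X$.

\begin{cor}\label{cor:local}
Let $G$ and $X$ be as in Theorem~\ref{thm:main}. The action has the uniform Rokhlin property in each of the following cases:
\begin{enumerate}
\item Every element of $G$ lies in a subgroup whose action on $X$ has the uniform Rokhlin property.
\item Every $g\ne e$ has the marker property as a homeomorphism of $X$.
\end{enumerate}
\end{cor}

For minimal actions, we obtain two criteria which put no structural condition on the amenable group.

\begin{cor}\label{cor:minimal}
Let $G$ be a countably infinite amenable group acting minimally and faithfully on an infinite compact metric space $(X,d)$. Assume that each $g\neq e$ satisfies one of the following:
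\begin{enumerate}
\item The centralizer of $g$ acts ergodically with respect to every ergodic $\nu\in P_G(X)$.
\item $\inf\{d(sx,sgx): s\in G,\ x\in X\}>0$.
\end{enumerate}
Then the action has the uniform Rokhlin property. In particular, this holds if $G$ is torsion-free and every ergodic measure is mixing.
\end{cor}

Finally, we turn to a different strengthening of generalized Powers averaging. Hartman and Kalantar \cite{HK} showed that a C*-simple group carries a single measure whose powers average $C^*_\lambda(G)$ to its trace. Amrutam and Ursu \cite[Section~1]{AU} ask whether, for a simple crossed product, there are $\mu\in P(G,C(X))$ and $\nu\in P(X)$ with $\mu^na\to\nu(\bE(a))$ for all $a$. Then $\nu$ would be the only $\mu$-stationary measure on $X$. For general compact Hausdorff spaces, the answer is no.

\begin{theorem}\label{thm:stationary}
Let $G$ be a countable group acting on an infinite extremally disconnected compact Hausdorff space $X$. For every $\mu\in P(G,C(X))$, the set of $\mu$-stationary probability measures on $X$ is not weak*-metrizable. In particular, it is not a singleton.
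\end{theorem}

This applies to the Furstenberg boundary of any nontrivial C*-simple group. That space is infinite and extremally disconnected, and its crossed product is simple \cite{KK}.

\section{Orbit capacity and castles}

Until the proof of Theorem~\ref{thm:stationary}, $G$ is a countable amenable group and $X$ is a compact metrizable $G$-space. Given a finite set $K\subseteq G$ and $\varepsilon>0$, we call a nonempty finite set $S\subseteq G$ \emph{$(K,\varepsilon)$-invariant} if
\[ |\{s\in S:Ks\subseteq S\}|\ge(1-\varepsilon)|S|. \]
A \emph{castle} is a finite family $(S_i,B_i)_{i=1}^m$, with $S_i\subseteq G$ finite and $B_i\subseteq X$ open, whose \emph{levels} $sB_i$ ($s\in S_i$, $1\le i\le m$) are pairwise disjoint. The sets $S_i$ are its \emph{shapes}, and the closed set $X\setminus\bigcup_iS_iB_i$ is its \emph{remainder}.

\begin{definition}[\cite{Niu}]\label{def:urp}
The action has the \emph{uniform Rokhlin property} if for every finite $K\subseteq G$ and $\varepsilon>0$, there is a castle with $(K,\varepsilon)$-invariant shapes whose remainder has orbit capacity less than $\varepsilon$.
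\end{definition}

The only substantial outside result that we use for Theorem~\ref{thm:main} is the following case of \cite[Theorem~3.13]{KS}.

\begin{theorem}[Kerr--Szab\'o]\label{thm:KS}
Every free action of a countably infinite amenable group on a zero-dimensional compact metrizable space has the uniform Rokhlin property.
\end{theorem}

We also record some standard facts about orbit capacity.

\begin{lemma}\label{lem:cap}
\leavevmode
\begin{enumerate}
\item If closed sets $Z_n$ decrease to $Z$, then $\ocap(Z_n)\to\ocap(Z)$.
\item If $Z$ is closed and $\ocap(Z)<\varepsilon$, then there is a nonempty finite set $Q\subseteq G$ with $|\{r\in Q:rx\in Z\}|<\varepsilon|Q|$ for all $x\in X$.
\item Assume that the remainder of a castle $(S_i,B_i)$ has orbit capacity less than $\varepsilon$. Then the same holds for some castle $(S_i,C_i)$ with $\overline{C_i}\subseteq B_i$. If $X$ is zero-dimensional, the $C_i$ can be taken clopen.
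\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $\nu_n\in P_G(X)$ with $\nu_n(Z_n)>\ocap(Z_n)-\frac1n$, and let $\nu$ be a weak*-cluster point. Since $Z_k$ is closed, $\nu(Z_k)\ge\lim_n\ocap(Z_n)$ for every $k$. Hence $\nu(Z)\ge\lim_n\ocap(Z_n)$. The other inequality is clear.

If (2) fails, take a left F\o lner sequence $(Q_n)$ and points $x_n$ for which the measure $|Q_n|^{-1}\sum_{r\in Q_n}\delta_{rx_n}$ gives $Z$ mass at least $\varepsilon$. Any cluster point of these measures is invariant and gives $Z$ mass at least $\varepsilon$, a contradiction.

For (3), write each $B_i$ as an increasing union of open (respectively clopen) sets with closure in $B_i$, and apply (1) to the remainders.
\end{proof}

Next, we compute the effect of one-parameter averaging on the canonical unitaries.

\begin{lemma}\label{lem:mult}
Let $f\in C(X,\R)$ and $g\in G$, and put $Z=\{x:f(gx)=f(x)\}$. Then $\norm{M_{f,T}(\lambda_g)}_{2,u}^2\ge\ocap(Z)$ for all $T>0$, and
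\[ \lim_{T\to\infty}\norm{M_{f,T}(\lambda_g)}_{2,u}^2=\ocap(Z). \]
\end{lemma}

\begin{proof}
Let $\Delta(x)=f(gx)-f(x)$. We have $e^{itf}\lambda_ge^{-itf}=\lambda_ge^{it\Delta}$. Thus $M_{f,T}(\lambda_g)=\lambda_g\,m_T(\Delta)$, where $m_T(u)=\frac1T\int_0^Te^{itu}\,dt$, and
\[ \norm{M_{f,T}(\lambda_g)}_{2,u}^2=\sup_{\nu\in P_G(X)}\int|m_T(\Delta)|^2\,d\nu. \]
The lower bound follows from $m_T(0)=1$. Since $|m_T(u)|\le\min(1,2/(T|u|))$, the right-hand side is at most
\[ \ocap\{|\Delta|\le\delta\}+\frac{4}{T^2\delta^2} \]
for every $\delta>0$. Let $T\to\infty$ and then $\delta\to0$, using Lemma~\ref{lem:cap}(1).
\end{proof}

\section{Proof of the characterization}

The main implication of Theorem~\ref{thm:main} is $(3)\implies(1)$, and we first explain the difficulty. Cutting the range of $f$ into short intervals gives a finite coloring which usually distinguishes $x$ from $gx$. However, the level sets along which we cut may have large orbit capacity. Moreover, the number of colors grows as the error shrinks. We avoid both problems by coloring $x$ according to how long $f$ keeps increasing, or decreasing, along the $g$-orbit of $x$. The function measuring this length is modeled on the expected stopping time in \cite[Lemma~3.3]{Lin}.

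\begin{lemma}\label{lem:color}
Let $g\in G$, $f\in C(X,\R)$ and $\eta>0$, and assume that $\ocap\{x:f(gx)=f(x)\}<\eta/7$. Then there are pairwise disjoint open sets $V_1,\dots,V_6\subseteq X$ with $gV_j\cap V_j=\emptyset$ for all $j$, and
\[ \ocap\big(X\setminus(V_1\cup\dots\cup V_6)\big)<\eta. \]
\end{lemma}

\begin{proof}
Let $\Delta(x)=f(gx)-f(x)$. By Lemma~\ref{lem:cap}(1), there is $\delta>0$ such that $Z=\{|\Delta|\le\delta\}$ satisfies $\ocap(Z)<\eta/7$. Let $P=\{\Delta>\delta\}$. Choose $\psi\in C(X,[0,1])$ with $\psi=1$ on $\{\Delta\ge\delta\}$ and $\psi=0$ on $\{\Delta\le\delta/2\}$, and define
\[ N(x)=\sum_{k\ge0}\prod_{j=0}^k\psi(g^jx). \]
If the $k$-th term is nonzero at $x$, then $f(g^{k+1}x)-f(x)>(k+1)\delta/2$. As $f$ is bounded, only finitely many terms are nonzero functions, so $N$ is continuous. It satisfies $N(x)=\psi(x)(1+N(gx))$. In particular,
\begin{equation}\label{eq:N}
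N(x)=N(gx)+1\ \text{ if }x\in P,\qquad N(x)=0\ \text{ if }\Delta(x)<-\delta.
\end{equation}

Fix an irrational $\alpha\in(\frac13,\frac23)$. Choose three equally spaced points of $\R/\Z$, none of which is an integer multiple of $\alpha$. Let $I_1,I_2,I_3$ be the complementary open arcs, and set
\[ V_j=\{x\in P:\alpha N(x)\bmod1\in I_j\},\qquad j=1,2,3. \]
By \eqref{eq:N}, for $x\in P$ the points $\alpha N(x)$ and $\alpha N(gx)$ are at distance greater than $\frac13$ in $\R/\Z$. Hence $gV_j\cap V_j=\emptyset$.

Let $\beta$ be one of the three chosen points, and let
\[ C=\{x\in P:\alpha N(x)\equiv\beta \pmod 1\}. \]
We claim that $\nu(C)\le\nu(Z)$ for every $\nu\in P_G(X)$. For $x\in P$, let $k(x)\ge1$ be least with $g^{k(x)}x\notin P$. This exists since $f$ is bounded. Writing $\rho(x)=g^{k(x)}x$, we get from \eqref{eq:N} that
\[ N(x)=k(x)+N(\rho(x)). \]
If $\rho(x)\notin Z$, then $N(\rho(x))=0$. In that case $N(x)$ is an integer, so $x\notin C$. Thus $\rho(C)\subseteq Z$. If $x,x'\in C$ and $\rho(x)=\rho(x')$, then $\alpha(k(x)-k(x'))\in\Z$. This forces $k(x)=k(x')$, and so $x=x'$. Therefore $\rho$ is an injection of $C$ into $Z$ which agrees with a power of $g$ on each of finitely many Borel pieces. The claim follows.

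Consequently, $\nu(P\setminus(V_1\cup V_2\cup V_3))\le3\nu(Z)$. The same construction applied to $-f$ gives $V_4,V_5,V_6\subseteq\{\Delta<-\delta\}$. The complement of the six sets has measure at most $7\nu(Z)$.
\end{proof}

As the number of colors no longer depends on $\eta$, we can fix a castle on a universal space of colorings first, and choose $\eta$ afterwards.

\begin{prop}\label{prop:transfer}
Let $G$ be infinite. Assume that for all $g\ne e$ and $\eta>0$ there are sets $V_1,\dots,V_6$ as in the conclusion of Lemma~\ref{lem:color}. Then the action has the uniform Rokhlin property.
\end{prop}

\begin{proof}
For $g\ne e$, let
\[ Y_g=\{y\in\{1,\dots,6\}^G:y(gt)\ne y(t)\text{ for all }t\in G\}, \]
with the action $(ry)(t)=y(tr)$. This is the space of proper colorings of a graph on $G$ of degree at most two. Hence any proper coloring of a subset of $G$ extends to an element of $Y_g$. Since $(gy)(e)=y(g)\ne y(e)$, the element $g$ has no fixed points in $Y_g$. The diagonal action on the zero-dimensional space $Y=\prod_{g\ne e}Y_g$ is therefore free.

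Fix a finite set $K\subseteq G$ and $\varepsilon>0$. By Theorem~\ref{thm:KS} and Lemma~\ref{lem:cap}(3), there is a castle $(S_i,B_i)$ in $Y$ with clopen $B_i$ and $(K,\varepsilon)$-invariant shapes, whose remainder $R_Y$ has orbit capacity less than $\varepsilon/2$. By Lemma~\ref{lem:cap}(2), choose $Q$ with
\begin{equation}\label{eq:Q}
|\{r\in Q:ry\in R_Y\}|<\tfrac\varepsilon2|Q|\qquad\text{for all }y\in Y.
\end{equation}
Choose nonempty finite sets $F\subseteq G\setminus\{e\}$ and $W\subseteq G$ such that membership of $y=(y_g)$ in each $B_i$ depends only on the values $y_g(w)$ with $g\in F$ and $w\in W$. Let $S=\bigcup_iS_i$, and take
\[ \eta=\frac{\varepsilon}{4|F||W||S|}. \]
For each $g\in F$, let $V_{g,1},\dots,V_{g,6}\subseteq X$ be the sets given by the hypothesis.

Call $y\in Y$ a \emph{completion} of $x\in X$ if $y_g(t)=j$ whenever $g\in F$ and $tx\in V_{g,j}$. Every $x$ has a completion, by the extension property above. If $y$ is a completion of $x$, then $ry$ is a completion of $rx$ for all $r\in G$. Let
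\[ \Omega=\Big\{x\in X:wx\in\bigcup_jV_{g,j}\text{ for all }g\in F,\ w\in W\Big\}. \]
This set is open, and $\ocap(X\setminus\Omega)\le|F||W|\eta$. For $x\in\Omega$, the values $y_g(w)$ with $g\in F$ and $w\in W$ are the same for all completions $y$ of $x$, and they are locally constant in $x$. Hence
\[ A_i=\{x\in\Omega:\text{the completions of $x$ lie in }B_i\} \]
is open.

If $x\in sA_i$ and $y$ is a completion of $x$, then $y\in sB_i$. As the levels in $Y$ are pairwise disjoint, $(S_i,A_i)$ is a castle in $X$. Let $R_X$ be its remainder, and let $E=\bigcup_{s\in S}s(X\setminus\Omega)$, so that $\ocap(E)\le\varepsilon/4$. Suppose that $x\notin E$ has a completion $y\in sB_i$ with $s\in S_i$. Then $s^{-1}x\in\Omega$ has the completion $s^{-1}y\in B_i$, so $x\in sA_i$. In other words, every completion of a point of $R_X\setminus E$ lies in $R_Y$. By \eqref{eq:Q}, we get
\[ |\{r\in Q:rx\in R_X\setminus E\}|<\tfrac\varepsilon2|Q|\qquad\text{for all }x\in X. \]
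Integrating against invariant measures gives $\ocap(R_X\setminus E)\le\varepsilon/2$. Thus $\ocap(R_X)<\varepsilon$.
\end{proof}

It remains to pass from the functions in condition (4) to a single function. We read each translate of $\phi_i$ through its own step function, and place the steps of different translates at different heights. Such staggering of thresholds goes back to Kolmogorov and Ostrand \cite{Ost}.

\begin{lemma}\label{lem:stagger}
Let $g\in G$ and $\varepsilon>0$, and let $\phi_1,\dots,\phi_m$ satisfy the two inequalities of Theorem~\ref{thm:main}(4). Then there is $f\in C(X,\R)$ with $\ocap\{x:f(gx)=f(x)\}<3\varepsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cap}(1), there are a finite set $W\subseteq G$ and $n\ge1$ such that
\[ Z=\{x:|\phi_i(sgx)-\phi_i(sx)|\le2/n\text{ for all } i \text{ and all }s\in W\} \]
has orbit capacity less than $\varepsilon$. Choose pairwise disjoint nondegenerate closed intervals
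\[ J_{s,k}\subseteq\big(\tfrac{k-1}n,\tfrac kn\big),\qquad s\in W,\ 1\le k\le n, \]
and put $J_s=\bigcup_kJ_{s,k}$. Let $\theta_s:[0,1]\to[0,n]$ be a continuous function whose value at $t\notin J_s$ is the number of $k$ for which $J_{s,k}$ lies below $t$. If $t,t'\notin J_s$ and $|t-t'|>2/n$, then some $J_{s,k}$ lies between $t$ and $t'$, and so $\theta_s(t)\ne\theta_s(t')$.

Fix an injection $\iota:\{1,\dots,m\}\times W\to\mathbb N$, and define
\[ f(x)=\sum_{i,s}(n+1)^{\iota(i,s)}\,\theta_s(\phi_i(sx)),\qquad B=\bigcup_{i,s}\{x:\phi_i(sx)\in J_s\}. \]
The sets $J_s$ are disjoint subsets of $(0,1)$. Hence for $\nu\in P_G(X)$,
\[ \nu(B)\le\sum_i\sum_{s\in W}\nu\{\phi_i\in J_s\}\le\sum_i\nu\{0<\phi_i<1\}, \]
and so $\ocap(B)<\varepsilon$. Off $B$, the numbers $\theta_s(\phi_i(sx))$ are digits of the integer $f(x)$ in base $n+1$. If $x\notin Z\cup B\cup g^{-1}B$, then one of these digits differs between $x$ and $gx$, so $f(gx)\ne f(x)$.
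\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(1)\implies(2)$ Let $F\subseteq G\setminus\{e\}$ be finite and let $\varepsilon>0$. Take a castle $(S_i,B_i)$ with $(F,\varepsilon)$-invariant shapes and remainder of orbit capacity less than $\varepsilon$, and shrink it to $(S_i,C_i)$ as in Lemma~\ref{lem:cap}(3). Let
\[ X'=\bigcup\{sC_i: s\in S_i,\ Fs\subseteq S_i\}. \]
An invariant measure gives equal mass to all the levels over $C_i$, so $\ocap(X\setminus X')<2\varepsilon$. By Tietze's theorem, there is $f\in C(X,\R)$ taking distinct constant values on the disjoint compact sets $s\overline{C_i}$. Then $f(gx)\ne f(x)$ for all $x\in X'$ and $g\in F$. By Lemma~\ref{lem:mult}, for large $T$ we have $\norm{M_{f,T}(\lambda_g)}_{2,u}^2<2\varepsilon$ for all $g\in F$. As $M_{f,T}$ is $C(X)$-linear, it follows that for $a=\sum_{g\in F}a_g\lambda_g$ with $a_g\in C(X)$,
\[ \norm{M_{f,T}(a)}_{2,u}\le\sqrt{2\varepsilon}\sum_{g\in F}\norm{a_g}. \]
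Such sums are dense in $\ker\bE$, the maps $M_{f,T}$ are contractive, and $\norm{\cdot}_{2,u}\le\norm{\cdot}$. This gives (2).

$(2)\implies(3)$ Apply (2) to $a=\lambda_g$, and use the lower bound in Lemma~\ref{lem:mult}.

$(3)\implies(1)$ Combine Lemma~\ref{lem:color} and Proposition~\ref{prop:transfer}.

$(1)\implies(4)$ We may assume $\varepsilon<1$. Choose a finite set $K\ni g$ with $|K|>1/\varepsilon$. Take castles $(S_i,B_i)$ and $(S_i,C_i)$ and the set $X'$ as in the first paragraph, with $K$ and $\varepsilon/2$ in place of $F$ and $\varepsilon$. Let $\phi_i\in C(X,[0,1])$ equal $1$ on $C_i$ and vanish off $B_i$. Each shape has at least $|K|$ elements, so for $\nu\in P_G(X)$,
\[ \sum_i\nu\{0<\phi_i<1\}\le\sum_i\nu(B_i)\le\frac1{|K|}<\varepsilon. \]
Now let $x\in sC_i$ with $s\in S_i$ and $Ks\subseteq S_i$. Then $gx$ lies in the level $gsB_i$, which is disjoint from $sB_i$. Hence $\phi_i(s^{-1}x)=1$ and $\phi_i(s^{-1}gx)=0$. As $\ocap(X\setminus X')<\varepsilon$, the second inequality in (4) holds as well.

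$(4)\implies(3)$ This is Lemma~\ref{lem:stagger}.
\end{proof}

\section{Applications and unique stationarity}

All of our applications of condition (4) use a single function $\phi$ of small support. For $g\in G$, write
\[ E_g(\phi)=\{x:\phi(sgx)=\phi(sx)\text{ for all }s\in G\}. \]
Since $(3)$ and $(4)$ concern one element at a time, a different argument may be used for each $g$.

\begin{proof}[Proof of Corollary~\ref{cor:local}]
For (1), let $g\ne e$ lie in a subgroup $H$ whose action has the uniform Rokhlin property. The construction of $f$ in the proof of $(1)\implies(2)$ above applies to $H$, whether or not $H$ is infinite. It makes $\{x:f(gx)=f(x)\}$ uniformly small for all $H$-invariant measures, and in particular for all $G$-invariant ones. So condition (3) of Theorem~\ref{thm:main} holds.

For (2), let $g\neq e$ and $L>1/\varepsilon$, and let $U$ be given by the marker property. Then $\ocap(U)<\varepsilon$. As $X$ is metrizable, there is $\phi\in C(X,[0,1])$ with $\{\phi>0\}=U$. Given $x\in X$, choose $k\in\Z$ with $g^kx\in U$. Then $\phi(g^kx)>0$ and $\phi(g^kgx)=0$. Hence $E_g(\phi)$ is empty, and condition (4) holds.
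\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimal}]
Fix $g\ne e$ and $\varepsilon>0$. By faithfulness, there is $x_0$ with $gx_0\ne x_0$. All orbits are infinite, so $\ocap\{x_0\}=0$. By Lemma~\ref{lem:cap}(1), every small enough open ball $U$ around $x_0$ satisfies $\ocap(U)<\varepsilon$ and $gU\cap U=\emptyset$. For such a ball, choose $\phi\in C(X,[0,1])$ with $\{\phi>0\}=U$. By Theorem~\ref{thm:main}, it suffices to show that $U$ can be chosen with $\ocap(E_g(\phi))=0$.

In case (1), note that $E_g(\phi)$ is invariant under the centralizer of $g$. Indeed, if $hg=gh$ and $x\in E_g(\phi)$, then
\[ \phi(sghx)=\phi(shgx)=\phi(shx)\qquad\text{for all } s\in G. \]
The set $E_g(\phi)$ is also disjoint from $U$, which has positive measure for every $\nu\in P_G(X)$ by minimality. It is therefore null for every ergodic measure, and so for every invariant measure.

In case (2), take the diameter of $U$ smaller than the given infimum. For any $x$, minimality gives $s\in G$ with $sx\in U$, and then $sgx\notin U$. So $E_g(\phi)$ is empty.

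For the last assertion, observe that a mixing measure is ergodic for every infinite subgroup. In a torsion-free group, all centralizers are infinite.
\end{proof}

\begin{remark}
The proof shows what is left of the general problem. For a free minimal action, functions $\phi$ of arbitrarily small support always exist, and $E_g(\phi)$ misses a nonempty open set. The uniform Rokhlin property fails only if, for some $g\neq e$, every family of functions with small total support leaves a set of this kind with orbit capacity bounded away from zero.
\end{remark}

We end with stationarity, where $G$ is an arbitrary countable group. Recall that $\nu\in P(X)$ is \emph{$\mu$-stationary} if $\nu\mu=\nu$, where $(\nu\mu)(h)=\nu(\mu h)$ for $h\in C(X)$. We use two classical facts about an infinite extremally disconnected compact Hausdorff space $X$. First, by Grothendieck's theorem \cite{Gro}, every weak*-convergent sequence in $C(X)^*$ converges weakly, and hence converges on every Borel set. Second, $X$ contains a copy of $\beta\mathbb N$, so it has at least $2^{\mathfrak c}$ points.

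\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Let $\Sigma$ be the weak*-compact set of $\mu$-stationary probability measures, and suppose that it is metrizable. Then some countable set $D\subseteq C(X)$ separates the points of $\Sigma$.

Write $\mu=\sum_if_is_if_i$ and fix $x\in X$. Since $\delta_x\mu=\sum_if_i(x)^2\delta_{s_i^{-1}x}$, each of the measures
\[ \nu_n=\frac1n\sum_{k=0}^{n-1}\delta_x\mu^k \]
is carried by the countable orbit $Gx$. As $\norm{\nu_n\mu-\nu_n}\le2/n$, every weak*-cluster point of $(\nu_n)$ lies in $\Sigma$. Pass to a subsequence along which $\nu_n(h)$ converges for all $h\in D$. This subsequence has only one cluster point, so it converges weak* to some $\nu_x\in\Sigma$. By Grothendieck's theorem, $\nu_x(Gx)=1$.

Points in distinct orbits therefore give distinct elements of $\Sigma$. Orbits are countable, so there are at least $2^{\mathfrak c}$ of them. This is impossible, as a compact metrizable space has at most $\mathfrak c$ points.
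\end{proof}

\end{document}
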